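\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\defn}[1]{\emph{\color{blue} #1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\s}{\mathrm{s}}
\newcommand{\Perm}{\mathrm{Perm}_{\s}}
\DeclareMathOperator{\oru}{oru}
\DeclareMathOperator{\inv}{inv}

\title{Realizing the $\s$-permutahedron via thresholds}
\author{Claude}
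\date{Autonomous unpublished manuscript}
\keywords{$\s$-weak order, Stirling $\s$-permutations, flow polytopes, mixed subdivisions, tropical hypersurfaces, dynamic programming.}

\begin{document}

\begin{abstract}
For a composition $\s$, Gonz\'alez D'Le\'on, Morales, Philippe, Tamayo Jim\'enez and Yip realized the $\s$-permutahedron of Ceballos and Pons in three ways: through a triangulation of a flow polytope, a mixed subdivision of a sum of cubes, and a tropical arrangement whose bounded cells subdivide a permutahedron. We give a short, self-contained proof of their theorem. For a suitable integer height function, the cheapest routes of the underlying graph are described by one threshold at each vertex. This observation yields the triangulation, its regularity and its maximal simplices at the same time.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note concerns a realization problem of Ceballos and Pons \cite{CP20,CP1,CP2}. They generalized the weak order on permutations to a lattice of trees, the $\s$-weak order, and the face poset of the permutahedron to a complex of intervals of this lattice, the $\s$-permutahedron. They conjectured that this complex is a polyhedral subdivision of a polytope. Gonz\'alez D'Le\'on, Morales, Philippe, Tamayo Jim\'enez and Yip \cite{GMPTY} proved the conjecture when $\s$ has no zero entry. Our purpose is to give a simpler proof of their theorem.

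\subsection{\texorpdfstring{$\s$}{s}-decreasing trees and the \texorpdfstring{$\s$}{s}-permutahedron}

Throughout, $\s=(s_1,\dots,s_n)$ is a \defn{composition}, that is, a sequence of positive integers, and $|\s|=s_1+\dots+s_n$. The following definitions are those of \cite{CP1,CP2}.

An \defn{$\s$-decreasing tree} is a plane rooted tree $T$ whose internal nodes are labeled bijectively by $[n]$, with labels decreasing away from the root, in which node $c$ has $s_c+1$ subtrees $T^c_0,\dots,T^c_{s_c}$. For $a<c$, set $\#_T(c,a)=i$ if $a\in T^c_i$. If $a$ is not a descendant of $c$, set $\#_T(c,a)=0$ or $s_c$ according as $a$ lies to the left or to the right of $c$. These numbers are the multiplicities of the \defn{inversion multiset} $\inv(T)$. The \defn{$\s$-weak order} $\trianglelefteq$ compares trees by inclusion of their inversion multisets.

A pair $(a,c)$ is an \defn{ascent} of $T$ if, for some $i<s_c$, the node $a$ is the last internal node on the rightmost branch of $T^c_i$. A multiset $I$ of pairs is \defn{transitive} if
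\begin{equation}\label{eq:trans}
a<b<c\ \text{ and }\ \#_I(b,a)>0\quad\Longrightarrow\quad \#_I(c,a)\ge \#_I(c,b).
\end{equation}
For a set $A$ of ascents of $T$, let $\inv(T)+A$ be obtained by adding $1$ to $\#_T(c,a)$ for each $(a,c)\in A$. The smallest transitive multiset containing $\inv(T)+A$ is the inversion multiset of a tree, denoted $T+A$.

\begin{definition}
The \defn{$\s$-permutahedron} $\Perm$ has one face $(T,A)$ for each $\s$-decreasing tree $T$ and each set $A$ of ascents of $T$. Faces are ordered by inclusion of the intervals $[T,T+A]$ of the $\s$-weak order.
\end{definition}

\subsection{Geometric realizations}

Ceballos and Pons stated their conjecture with zero entries allowed in $\s$.

\begin{conjecture}[{\cite[Conjecture 1]{CP20}}]\label{conj}
The complex $\Perm$ is the face poset of a polyhedral subdivision of a polytope combinatorially equivalent to $\sum_{a<c}s_c[\be_a,\be_c]$.
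\end{conjecture}

For a composition this zonotope is combinatorially a permutahedron, so the conjecture follows from the last part of the theorem that we reprove.

\begin{theorem}[{\cite{GMPTY}}]\label{thm:main}
For every composition $\s$, the face poset of $\Perm$ is isomorphic to each of the following.
\begin{enumerate}
\item {\bf (Theorem \ref{thm:flow})} The interior faces of a framed triangulation of the $|\s|$-dimensional flow polytope $\cF_{\oru(\s)}$, ordered by reverse inclusion.
\item {\bf (Theorem \ref{thm:mixed})} The interior cells of a fine mixed subdivision of a sum of cubes in $\RR^n$, ordered by reverse inclusion.
\item {\bf (Theorem \ref{thm:trop})} The bounded cells of an arrangement of tropical hypersurfaces in $\RR^n$, ordered by inclusion. The union of these cells is a polytope combinatorially equivalent to the $(n-1)$-dimensional permutahedron.
\end{enumerate}
\end{theorem}

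The proof in \cite{GMPTY} starts from the triangulation theorem of Danilov, Karzanov and Koshevoy \cite{DKK} and identifies the maximal simplices by counting integer flows \cite{MMS}. It then determines their adjacencies, computes $\inv(T+A)$, and dualizes tropically, as Ceballos, Padrol and Sarmiento \cite{CPS} had done for the $\nu$-Tamari lattice. The support is found by computing the vertices and edge directions of the dual complex.

Two later works reach realizations of this kind through more general theories. Philippe and Pilaud \cite{PP} allow zero entries and treat all lattice quotients of the $\s$-weak order, by extending the theory of shards and shard polytopes. Fernandez de Soto Guerrero, Ceballos and von Bell \cite{FCB} construct a tropical realization for every framed graph, building on \cite{DKK} and on the framing lattices of von Bell and Ceballos \cite{BC}.

The proof given here rests on three short arguments.
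\begin{itemize}
\item We choose a height function for which finding the lower faces of the lifted flow polytope is a dynamic program with one real state variable. Its solutions are given by thresholds (Lemma \ref{lem:threshold}). This replaces the theorem of \cite{DKK}, the count of integer flows, and the estimates on a small parameter that the explicit heights of \cite{GMPTY} require.
\item We match simplices with intervals by comparing inequalities on inversions (Proposition \ref{prop:interval}). No adjacency theorem, formula for $\inv(T+A)$, or lattice theory is needed.
\item The union of the bounded cells is a single cell of one of the tropical hypersurfaces, so its faces can be read off without computing vertices or edges.
\end{itemize}
Beyond the definitions above, we assume only textbook facts about polytopes and regular subdivisions \cite{DRS,Zie} and, for part (2) alone, the Cayley trick.

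Several ideas are borrowed. The graph $\oru(\s)$, the routes of a Stirling permutation, the criterion in Lemma \ref{lem:routes}(c), the use of chains of ascents in Proposition \ref{prop:interval}, and the Cayley and tropical constructions all come from \cite{GMPTY}; we prove what we use. Our height function is a variant of those in \cite{DKK,GMPTY}. Building a tree from a point by successive insertions appears in \cite{PP}, and the description of interior simplices as those using every edge appears in \cite{FCB}. Our thresholds are close to the cubical coordinates of Berggren and Chenevi\`ere \cite{BCh}, see Remark \ref{rem:cubical}. Deriving a threshold rule from a concave value function is a classical device in dynamic programming \cite{Bel,Top}, but we know of no earlier use of it for these triangulations.

\medskip
\noindent{\bf Structure of the paper.}
Section \ref{sec:stirling} passes from trees to words. Section \ref{sec:flow} contains the main work and proves part (1) of Theorem \ref{thm:main}. Parts (2) and (3) are deduced in Sections \ref{sec:cayley} and \ref{sec:trop}. Section \ref{sec:further} lists two questions.

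\section{Combinatorics of Stirling \texorpdfstring{$\s$}{s}-permutations}\label{sec:stirling}

A \defn{Stirling $\s$-permutation} is a word with $s_a$ copies of each $a\in[n]$ in which no larger letter lies between two copies of a letter. The \defn{block} $B_a$ is the factor running from the first $a$ to the last $a$. Its letters are at most $a$, and any two blocks are nested or disjoint. For $a<c$, let $\#_w(c,a)$ be the number of copies of $c$ to the left of $B_a$ in the word $w$.

We recall the usual bijection with trees. A leaf has the empty word, and a tree with root $r$ has the word
\[
w(T)=w(T^r_0)\,r\,w(T^r_1)\,r\cdots r\,w(T^r_{s_r}).
\]
Cutting a Stirling $\s$-permutation at the copies of its largest letter inverts this map, and the formula shows that $\#_{w(T)}(c,a)=\#_T(c,a)$. The $(i+1)$-st copy of $c$ directly follows a smaller letter exactly when $T^c_i$ is not a leaf. That letter is then the last letter of $w(T^c_i)$, which is the last internal node on the rightmost branch of $T^c_i$. Hence the ascents of $T$ are the pairs $a<c$ such that $ac$ is a factor of $w(T)$. From now on we write the faces of $\Perm$ as $(w,A)$.

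A \defn{gap} of a word is a position between two consecutive letters or at one of the two ends. We identify an ascent $(a,c)$ with the gap in the factor $ac$, which is unique since this $a$ must be the last one. Let $t_c(g)$ be the number of copies of $c$ to the left of a gap $g$, so that $g$ is inside $B_c$ exactly when $0<t_c(g)<s_c$. The \defn{level} of $g$ is the smallest $c$ such that $g$ is inside $B_c$. If there is none, the level is $n+1$, and we set $t_{n+1}(g)=1$. Since $B_k$ has no letter larger than $k$,
\begin{equation}\label{eq:level}
\text{a letter adjacent to a gap is at most the level of that gap.}
\end{equation}

\section{Subdivisions of flow polytopes}\label{sec:flow}

\subsection{Background on the oruga graph and its flow polytope}

The \defn{$\s$-oruga graph} $\oru(\s)$ of \cite{GMPTY} has a source $o$ and further vertices $u_{n+1},u_n,\dots,u_1$, where $u_1$ is the sink. Set $s_{n+1}=2$. The edges are
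\begin{itemize}
\item the \defn{source edges} $e^k_t$ from $o$ to $u_k$, for $k\in[n+1]$ and $0<t<s_k$;
\item the \defn{bump} $e^a_0$ and the \defn{dip} $e^a_{s_a}$ from $u_{a+1}$ to $u_a$, for $a\in[n]$.
\end{itemize}
A \defn{route} is a path $R=(e^k_{t_k},\dots,e^1_{t_1})$ from $o$ to $u_1$. We call $k$ its \defn{level} and write $\sigma(R)$ for its source edge. The vector $\delta(R)\in\{0,1\}^n$ has $\delta_a=1$ if $R$ uses the dip $e^a_{s_a}$, and $\delta_a=0$ otherwise. For $a<k$, let $R_{>a}$ be the initial part of $R$ ending at $u_{a+1}$. For $I\subseteq[n]$, let $R_I$ be the route of level $n+1$ whose dips are indexed by $I$.

The \defn{flow polytope} $\cF=\cF_{\oru(\s)}$ consists of the nonnegative unit flows from $o$ to $u_1$. Its vertices are the indicator vectors of the routes, and we identify a set of routes with its convex hull. The graph has $|\s|+n+1$ edges and $n+2$ vertices, so $\dim\cF=|\s|$. By conservation, a flow is determined by its values on the source edges and the dips. In these coordinates,
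\begin{equation}\label{eq:coords}
R\ \text{ is the point }\ \bigl(\be_{\sigma(R)},\,\delta(R)\bigr).
\end{equation}

The \defn{framing} of $\oru(\s)$ orders the edges entering an inner vertex, and those leaving it, by their lower index. Two paths from $o$ to a common vertex are compared at the last place where they differ. Two routes are \defn{in conflict} if they leave a common inner vertex by different edges, and the order of these edges is opposite to the order of the two initial parts. A \defn{clique} is a set of routes with no conflict. The \defn{framed triangulation} of $\cF$ is the triangulation whose simplices are the cliques \cite{DKK}; its existence will be part of Theorem \ref{thm:triang}.

A \defn{height function} $h$ assigns a real number to each route. The cells of the \defn{regular subdivision} induced by $h$ are the sets of routes that minimize the sum of $h$ and an affine function on $\cF$. For $x\in\RR^n$, call $h(R)+\langle\delta(R),x\rangle$ the \defn{cost} of $R$. For a source edge $\sigma$, put
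\begin{equation}\label{eq:F}
F_\sigma(x)=\min\bigl\{h(R)+\langle\delta(R),x\rangle \bigm| \sigma(R)=\sigma\bigr\},
\end{equation}
and let \defn{$C(x)$} be the set of routes that attain the minimum for their own source edge.

\begin{lemma}\label{lem:cells}
For any height function, the sets $C(x)$ are exactly the cells that use every source edge, and every cell is contained in one of them.
\end{lemma}

\begin{proof}
By \eqref{eq:coords}, the affine functions on $\cF$ are given by $R\mapsto\langle\delta(R),x\rangle+z_{\sigma(R)}$ for arbitrary $x$ and $z$. The corresponding cell consists of the routes of $C(x)$ whose source edge $\sigma$ minimizes $F_\sigma(x)+z_\sigma$. The choice $z_\sigma=-F_\sigma(x)$ gives all of $C(x)$.
\end{proof}

\subsection{The flow polytope realization}

\subsubsection{Thresholds and Stirling $\s$-permutations}

Set $\omega_c=\prod_{c<b\le n}(s_b+1)$ for $c\in[n]$, and $\omega_{n+1}=0$. The \defn{value} of a path $P$ starting at $o$ is
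\[
y(P)=\sum_{e^c_t\in P}\omega_c\,t .
\]
Since $\sum_{c<b\le n}\omega_bs_b=\omega_c-1$, the order on the paths from $o$ to a given vertex is the order of their values. We say that a route $R$ \defn{obeys} a vector of \defn{thresholds} $\theta\in\RR^n$ if, for all $a\in[n]$,
\[
y(R_{>a})\le\theta_a\ \text{ when $R$ uses $e^a_0$},\qquad
y(R_{>a})\ge\theta_a\ \text{ when $R$ uses $e^a_{s_a}$}.
\]
Let \defn{$K(\theta)$} be the set of routes obeying $\theta$. Two routes are in conflict exactly when, at some vertex, one takes the bump and the other takes the dip after arriving with a smaller value. Therefore
\begin{equation}\label{eq:clique}
\text{a set of routes is a clique if and only if it is contained in some $K(\theta)$.}
\end{equation}

Let $w$ be a Stirling $\s$-permutation, and let $w_{>a}$ be obtained by deleting its letters $1,\dots,a$. To a gap $g$ of $w_{>a}$ of level $k$ we attach the path $\bigl(e^k_{t_k(g)},\dots,e^{a+1}_{t_{a+1}(g)}\bigr)$ from $o$ to $u_{a+1}$. For $a=0$ these paths are routes, and we denote their set by \defn{$\Delta_w$}.

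The word $w_{>a-1}$ arises from $w_{>a}$ by inserting $s_a$ consecutive copies of $a$ in some gap $g_a$. Conversely, any successive choices of $g_n,\dots,g_1$ produce a Stirling $\s$-permutation. Suppose that the gaps of $w_{>a}$ have paths $P_0,\dots,P_m$ from left to right, with $P_i$ the path of $g_a$. Then the gaps of $w_{>a-1}$ have paths
\begin{equation}\label{eq:insert}
P_0e^a_0,\ \dots,\ P_ie^a_0,\qquad e^a_1,\ \dots,\ e^a_{s_a-1},\qquad P_ie^a_{s_a},\ \dots,\ P_me^a_{s_a}.
\end{equation}
By induction each of these lists is strictly increasing. In particular $\Delta_w$ has $|\s|+1$ elements. We define $\theta(w)\in\RR^n$ by $\theta_a(w)=y(P_i)$.

\begin{lemma}\label{lem:routes}
\leavevmode
\begin{enumerate}
\item[(a)] For every Stirling $\s$-permutation $w$ we have $\Delta_w=K(\theta(w))$.
\item[(b)] Every set $K(\theta)$ is contained in some $\Delta_w$.
\item[(c)] A route $R=(e^k_{t_k},\dots,e^1_{t_1})$ lies in $\Delta_w$ if and only if, for all $a<c\le\min(k,n)$,
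\[
\#_w(c,a)\ge t_c\ \text{ when $\delta_a(R)=0$},\qquad \#_w(c,a)\le t_c\ \text{ when $\delta_a(R)=1$}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R$ have level $k$. By \eqref{eq:insert}, its source edge $R_{>k-1}$ is the path of a gap of $w_{>k-1}$. Again by \eqref{eq:insert}, $R\in\Delta_w$ if and only if $R$ passes the following test for $a=k-1,\dots,1$ in turn: the gap $g$ of $w_{>a}$ with path $R_{>a}$ is weakly left of $g_a$ if $R$ takes the bump, and weakly right of $g_a$ if $R$ takes the dip.

Values increase from left to right, which gives (a). For (b), choose $g_n,\dots,g_1$ successively so that the gaps to the left of $g_a$ have value less than $\theta_a$ and the gaps to its right have value greater than $\theta_a$. Then every route obeying $\theta$ passes every test.

For (c), note that $\#_w(c,a)=t_c(g_a)$ and $t_c=t_c(g)$. So passing test $a$ implies the inequalities for this $a$. If test $a$ fails, let $c$ be the letter of $w_{>a}$ adjacent to $g$ on the side of $g_a$. Then $c\le k$ by \eqref{eq:level}, and the inequality for $(c,a)$ fails.
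\end{proof}

\subsubsection{The triangulation}

Our height function is
\begin{equation}\label{eq:height}
h_0(R)=\sum_{a\,:\,e^a_0\in R}y(R_{>a}).
\end{equation}
With this choice, the cost of a route accumulates edge by edge. Taking the bump $e^a_0$ costs the current value and does not change it. Taking the dip $e^a_{s_a}$ costs $x_a$ and raises the value by $\omega_as_a$.

\begin{lemma}\label{lem:threshold}
For $h=h_0$ there is a bijection $x\mapsto\theta$ of $\RR^n$ such that $C(x)=K(\theta)$.
\end{lemma}

\begin{proof}
For $y\in\RR$, let $V_a(y)$ be the least cost of traveling from $u_{a+1}$ to the sink with starting value $y$. Thus $V_0=0$ and
\begin{equation}\label{eq:bellman}
V_a(y)=\min\bigl\{\,y+V_{a-1}(y),\ \ x_a+V_{a-1}(y+\omega_as_a)\,\bigr\}.
\end{equation}
A route lies in $C(x)$ if and only if each of its choices between bump and dip attains the minimum in \eqref{eq:bellman}. The bump attains it when $D_a(y)\le x_a$, and the dip when $D_a(y)\ge x_a$, where
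\[
D_a(y)=y+V_{a-1}(y)-V_{a-1}(y+\omega_as_a).
\]
By induction from \eqref{eq:bellman}, each $V_a$ is concave. Hence $D_a(y)-y$ is continuous and nondecreasing, and $D_a$ is an increasing bijection of $\RR$. So $C(x)=K(\theta)$, where $\theta$ is defined by $D_a(\theta_a)=x_a$. As $D_a$ depends only on $x_1,\dots,x_{a-1}$, these equations also determine $x_1,\dots,x_n$ successively from any given $\theta$.
\end{proof}

\begin{theorem}\label{thm:triang}
The regular subdivision of $\cF$ induced by $h_0$ is a triangulation. Its simplices are the cliques, and its maximal simplices are the sets $\Delta_w$.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:cells} and \ref{lem:threshold}, the maximal cells are the maximal sets of the form $K(\theta)$. By Lemma \ref{lem:routes}(a) and (b), these are the sets $\Delta_w$, since all of them have the same size. A maximal cell has dimension $|\s|$ and $\Delta_w$ has $|\s|+1$ elements, so it is a simplex. The subsets of the $\Delta_w$ are the cliques by \eqref{eq:clique}.
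\end{proof}

\subsubsection{Interior simplices and faces of the $\s$-permutahedron}

A cell of a subdivision is \defn{interior} if it is not contained in the relative boundary of the subdivided polytope. For a face $(w,A)$ of $\Perm$, let \defn{$\Delta_{w,A}$} be the set of routes of the gaps of $w$ that are not in $A$.

\begin{lemma}\label{lem:interior}
The following are equivalent for a clique $C$:
\begin{enumerate}
\item[(a)] $C$ is interior;
\item[(b)] $C$ uses every edge of $\oru(\s)$;
\item[(c)] $C$ uses every source edge and contains $R_\emptyset$ and $R_{[n]}$;
\item[(d)] $C=\Delta_{w,A}$ for some face $(w,A)$ of $\Perm$.
\end{enumerate}
\end{lemma}

\begin{proof}
The relative interior of $\cF$ consists of the flows that are positive on every edge. Looking at the barycenter of $C$ gives (a)$\Leftrightarrow$(b), and (c)$\Rightarrow$(b) is clear.

(d)$\Rightarrow$(c). The two end gaps are not ascents, and their routes are $R_\emptyset$ and $R_{[n]}$. For $0<t<s_c$, the gap following the $t$-th copy of $c$ has level $c$ by \eqref{eq:level}. So it is not an ascent, and its route starts with $e^c_t$.

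(b)$\Rightarrow$(d). Take the lexicographically smallest $w$ with $C\subseteq\Delta_w$. We show that $C$ contains the route of every gap that is not an ascent. If $w$ starts with $a$, then no gap but the first can use $e^a_0$. If $w$ ends with $a$, then no gap but the last can use $e^a_{s_a}$. If the $t$-th and $(t+1)$-st copies of $c$ are adjacent, then no gap but the one between them can use $e^c_t$. By (b), the routes of all these gaps lie in $C$.

There remains a gap $g$ in a factor $ca$ with $c>a$. This $a$ is the first one, so $w=\alpha\,c\,B_a\,\beta$. The word $w'=\alpha\,B_a\,c\,\beta$ is again a Stirling $\s$-permutation, because the letters of $B_a$ are smaller than $c$ and occur nowhere else. Every gap of $w$ other than $g$ has its route in $\Delta_{w'}$. Indeed, the gaps inside $B_a$ have level at most $a$, so their routes do not depend on the position of $c$, and the other gaps keep the same letters on their left. Since $w'$ is lexicographically smaller than $w$, the route of $g$ lies in $C$.
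\end{proof}

\begin{proposition}\label{prop:interval}
Let $(w,A)$ be a face of $\Perm$ and $v$ a Stirling $\s$-permutation. Then $\Delta_{w,A}\subseteq\Delta_v$ if and only if $w\trianglelefteq v\trianglelefteq w+A$.
\end{proposition}

\begin{proof}
($\Leftarrow$) Let $R=(e^k_{t_k},\dots,e^1_{t_1})$ be the route of a gap $g\notin A$ of $w$. The lower bounds of Lemma \ref{lem:routes}(c) hold for $w$, hence for $v$. The upper bounds say that $\inv(v)\subseteq U$, where
\[
\#_U(c,a)=\begin{cases}t_c&\text{if $c\le k$ and $\delta_a(R)=1$,}\\ s_c&\text{otherwise.}\end{cases}
\]
It suffices to show that $U$ is transitive and contains $\inv(w)+A$.

Let $a<b<c$ with $\#_U(b,a)>0$. To check \eqref{eq:trans} we may assume that $c\le k$ and $\delta_a(R)=1$. Then $t_b=\#_U(b,a)>0$, so $\delta_b(R)=1$ and $\#_U(c,b)=t_c=\#_U(c,a)$. Thus $U$ is transitive.

We have $\inv(w)\subseteq U$ because $R\in\Delta_w$. Let $(a,c)\in A$. If $c\le k$ and $\delta_a(R)=1$, then $g$ is to the right of $B_a$ and is not the gap in the factor $ac$, so $t_c>\#_w(c,a)$. Also $s_c>\#_w(c,a)$. In either case $\#_U(c,a)>\#_w(c,a)$, as required.

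($\Rightarrow$) Fix $a<c$. The gaps of level at least $c$ cut $w$ into pieces. Each piece is a single letter that is at least $c$, or a block $B_b$ with $b<c$. In particular, each piece begins and ends with its largest letter. Among the gaps of level at least $c$ that are not in $A$, let $g^-$ and $g^+$ be the nearest ones to the left and to the right of $B_a$. They exist, since the end gaps qualify. Their routes lie in $\Delta_v$, so Lemma \ref{lem:routes}(c) gives
\[
t_c(g^-)\le\#_v(c,a)\le t_c(g^+).
\]
The pieces between $g^-$ and $g^+$ are separated by ascents in $A$. Hence their largest letters satisfy $b_1<\dots<b_m$, with each $(b_\ell,b_{\ell+1})$ in $A$. Let $B_a$ lie in the $i$-th piece, so that $a\le b_i<c$. No $c$ occurs in the first $i$ pieces, and therefore $t_c(g^-)=\#_w(c,a)$.

If $c$ is not among the $b_\ell$, then $t_c(g^+)=\#_w(c,a)\le\#_{w+A}(c,a)$. Otherwise $c=b_{j+1}$ for some $j\ge i$, and
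\[
t_c(g^+)=\#_w(c,b_j)+1\le\#_{w+A}(c,b_j)\le\dots\le\#_{w+A}(c,b_i)\le\#_{w+A}(c,a).
\]
The first inequality holds because $(b_j,c)\in A$. The others follow from \eqref{eq:trans}, because each $\#_{w+A}(b_{\ell+1},b_\ell)$ is positive, and so is $\#_{w+A}(b_i,a)$ unless $a=b_i$. In all cases $\#_w(c,a)\le\#_v(c,a)\le\#_{w+A}(c,a)$.
\end{proof}

\begin{theorem}\label{thm:flow}
The map $(w,A)\mapsto\Delta_{w,A}$ is an isomorphism from the face poset of $\Perm$ to the interior simplices of the framed triangulation of $\cF$, ordered by reverse inclusion.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:interior}, the image of the map is the set of interior simplices. By Proposition \ref{prop:interval}, the simplex $\Delta_{w,A}$ determines $w$, and hence $A$, so the map is injective. The same proposition shows that $\Delta_{w,A}\supseteq\Delta_{w',A'}$ implies $[w,w+A]\subseteq[w',w'+A']$.

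Conversely, this inclusion of intervals gives $\Delta_{w',A'}\subseteq\Delta_w\cap\Delta_{w+A}$. The route of an ascent $(a,c)\in A$ has level at least $c$ by \eqref{eq:level}. It also has $\delta_a=1$ and $t_c=\#_w(c,a)<\#_{w+A}(c,a)$, so it is not in $\Delta_{w+A}$ by Lemma \ref{lem:routes}(c). Hence $\Delta_w\cap\Delta_{w+A}\subseteq\Delta_{w,A}$.
\end{proof}

\section{The Cayley trick and mixed subdivisions}\label{sec:cayley}

\subsection{Background on the Cayley trick}

The \defn{Cayley polytope} of polytopes $Q_1,\dots,Q_p$ in $\RR^n$ is the convex hull of the sets $\{\be_i\}\times Q_i$ in $\RR^p\times\RR^n$.

\begin{proposition}[{\cite{Stu,HRS}}]\label{prop:cayley}
Take a triangulation of the Cayley polytope with no new vertices, and consider its simplices $C$ that meet every $\{\be_i\}\times Q_i$, say in $\{\be_i\}\times C_i$. The sums $C_1+\dots+C_p$ are the cells of a fine mixed subdivision of $Q_1+\dots+Q_p$, and $C\mapsto C_1+\dots+C_p$ is an isomorphism of posets.
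\end{proposition}

Up to dilation by $p$, this map intersects $C$ with the subspace $\{(\frac1p,\dots,\frac1p)\}\times\RR^n$. That subspace meets the relative interiors of $C$ and of the Cayley polytope. So $C$ is interior if and only if its image is.

\subsection{The sum of cubes realization}

Let $\square_d=[0,1]^d\times\{0\}^{n-d}$.

\begin{theorem}\label{thm:mixed}
The sum $\square_n+\sum_{k=1}^n(s_k-1)\square_{k-1}$ has a fine mixed subdivision whose interior cells, ordered by reverse inclusion, form a poset isomorphic to the face poset of $\Perm$.
\end{theorem}

\begin{proof}
By \eqref{eq:coords}, $\cF$ is the Cayley polytope of a family of cubes, with one copy of $\square_{k-1}$ for each source edge $e^k_t$. Interior simplices use every source edge by Lemma \ref{lem:interior}. Now combine Proposition \ref{prop:cayley} with Theorem \ref{thm:flow}.
\end{proof}

\section{Arrangements of tropical hypersurfaces}\label{sec:trop}

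\subsection{Background on tropical arrangements}

Let $h$ be any height function that induces the framed triangulation, for example $h_0$. Each function $F_\sigma$ in \eqref{eq:F} is a tropical polynomial. Its \defn{tropical hypersurface} is the set of points where the minimum is attained at least twice \cite{Jos}. The arrangement of these hypersurfaces divides $\RR^n$ according to which terms attain the minima. Its cells are thus the polyhedra
\[
X_C=\{x\in\RR^n\mid C(x)\supseteq C\},
\]
where $C$ ranges over the sets of the form $C(x)$. By Lemma \ref{lem:cells}, these sets are the cliques that use every source edge. The smallest cell containing $x$ is $X_{C(x)}$, and $X_C\subseteq X_{C'}$ if and only if $C\supseteq C'$.

\subsection{The tropical realization}

Define
\[
\Pi_h=\{x\in\RR^n\mid R_\emptyset,\,R_{[n]}\in C(x)\}.
\]
Explicitly, $\Pi_h$ is given by
\begin{equation}\label{eq:Pi}
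\sum_{a\in I}x_a\ge h(R_\emptyset)-h(R_I)\quad\text{for all $I\subseteq[n]$, with equality for $I=[n]$.}
\end{equation}
Each coordinate is bounded below and the sum of the coordinates is fixed, so $\Pi_h$ is bounded.

\begin{theorem}\label{thm:trop}
The bounded cells of the arrangement form a polytopal complex whose face poset is isomorphic to that of $\Perm$. Their union is $\Pi_h$, which is combinatorially equivalent to the $(n-1)$-dimensional permutahedron.
\end{theorem}

\begin{proof}
Let $C$ be a clique using every source edge. If $C$ is interior, then $X_C\subseteq\Pi_h$ by Lemma \ref{lem:interior}, so $X_C$ is bounded. If not, $C$ misses a dip $e^a_{s_a}$ or a bump $e^a_0$. We may then increase $x_a$ in the first case, or decrease it in the second, as far as we like, and every route of $C$ remains cheapest for its source edge. So $X_C$ is bounded exactly when $C$ is interior, and Theorem \ref{thm:flow} gives the first claim.

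A point $x$ lies in a bounded cell if and only if $C(x)$ is interior. By Lemma \ref{lem:interior}(c), this means that $x\in\Pi_h$.

The nonempty faces of $\Pi_h$ correspond, with inclusions reversed, to the families of inequalities \eqref{eq:Pi} that are tight at a point. These are the families $\{I\mid R_I\in C(x)\}$ with $x\in\Pi_h$. Each of them is a chain from $\emptyset$ to $[n]$, because $C(x)$ lies in some $\Delta_w$ and the prefixes of $w$ are nested.

Conversely, given such a chain, choose a permutation of $[n]$ whose initial segments include it. Repeat each letter $a$ of this permutation $s_a$ times in a row to get a word $w$, and delete from $\Delta_w$ the routes $R_I$ with $I$ outside the chain. The remaining clique uses every source edge, so it is of the form $C(x)$, and it yields the given chain. Finally, the chains from $\emptyset$ to $[n]$ under reverse inclusion form the poset of nonempty faces of the permutahedron \cite[Example 0.10]{Zie}.
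\end{proof}

This completes the proof of Theorem \ref{thm:main}. For $h=h_0$ the realization is also explicit.

\begin{proposition}
For $h=h_0$, the vertex of $w$ is the integer point $x$ computed successively by $x_a=D_a(\theta_a(w))$. The support is the zonotope $Z=\sum_{a<c}\omega_cs_c\,[0,\be_a-\be_c]$.
\end{proposition}

\begin{proof}
This point has $C(x)=\Delta_w$ by Lemmas \ref{lem:threshold} and \ref{lem:routes}(a), and it is integral by \eqref{eq:bellman}. The zonotope $Z$ lies in the hyperplane $\sum_ax_a=0$ and its normal fan is the braid fan, so its facets minimize the forms $\sum_{a\in I}x_a$. The minimum of such a form on $Z$ is minus the sum of $\omega_cs_c$ over the pairs $a<c$ with $a\notin I$ and $c\in I$, which is $-h_0(R_I)$. Hence $Z$ is given by \eqref{eq:Pi}.
\end{proof}

\begin{example}
Let $\s=(1,2,1)$, so that $\omega_2=2$ and $\omega_3=1$. The gaps of the word $322$ have values $0,1,2,5$, and the word $w=3221$ has $\theta(w)=(5,1,0)$. Thus $x_1=5$ and $V_1(y)=\min(y,5)$. Next $x_2=1+V_1(1)-V_1(5)=-3$, and $x_3=V_2(0)-V_2(1)=-2$. Figure \ref{fig:121} shows all eight vertices.
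\end{example}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=2.1,yscale=1.2,every node/.style={font=\scriptsize,align=center}]
\draw[thick,fill=blue!7] (0,0)--(4,0)--(4.5,1)--(4,2)--(0,2)--(-0.5,1)--cycle;
\draw[thick] (2,0)--(1,2);
\foreach \p in {(0,0),(2,0),(4,0),(4.5,1),(4,2),(1,2),(0,2),(-0.5,1)}
  \node[circle,fill,inner sep=1.3pt] at \p {};
\node[below] at (0,0) {$1223$\\$(0,0,0)$};
\node[below] at (2,0) {$2123$\\$(2,-2,0)$};
\node[below] at (4,0) {$2213$\\$(4,-4,0)$};
\node[right] at (4.5,1) {$2231$\\$(5,-4,-1)$};
\node[above] at (4,2) {$3221$\\$(5,-3,-2)$};
\node[above] at (1,2) {$3212$\\$(2,0,-2)$};
\node[above] at (0,2) {$3122$\\$(1,1,-2)$};
\node[left] at (-0.5,1) {$1322$\\$(0,1,-1)$};
\end{tikzpicture}
\caption{The $(1,2,1)$-permutahedron obtained from $h_0$. Two pentagons subdivide a hexagon in the plane $x_1+x_2+x_3=0$.}
\label{fig:121}
\end{figure}

\begin{remark}\label{rem:cubical}
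Obeying $\theta$ imposes separate bounds on the coordinates of $\theta$. So the bijection of Lemma \ref{lem:threshold} sends every cell $X_C$ to a product of intervals. For $\s=(1,\dots,1)$ we have $\theta_a(w)=\sum_{c>a}2^{n-c}\,\#_w(c,a)$, which recovers the cubical coordinates of the weak order given in \cite{BCh}.
\end{remark}

\section{Further directions}\label{sec:further}

\subsubsection*{Weak compositions}
Like Theorem \ref{thm:main}, our argument requires all $s_a$ to be positive. The recursion \eqref{eq:bellman} still makes sense when $s_a=0$, but distinct paths may then have the same value. Can it be used to shorten the solution of the general case of Conjecture \ref{conj} in \cite{PP}?

\subsubsection*{Other framed graphs}
The proof of Lemma \ref{lem:threshold} uses little beyond an encoding of the order on paths by a real number. It would be interesting to know whether thresholds relate the tropical realizations of \cite{FCB} to the cubical ones of \cite{BCh} for every framed graph.

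\end{document}
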